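\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\map}{\Phi}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Knotted wires without closed magnetic lines]{Knotted wires of finite length without closed magnetic lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Problem 18 of the Scottish Book, due to Ulam, asks whether a steady current in a closed knotted curve must have a knotted line of force. We show that every tame knot type contains a curve of finite length whose magnetic field, that is, the gradient of its solid angle function, has no closed line at all.
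\end{abstract}
\maketitle

\section{Introduction}

Maxwell \cite{Maxwell} observed that the magnetic field of a steady current in a closed wire $M\subset\R^3$ is a constant multiple of the gradient of the solid angle function $\map\colon\R^3\setminus M\to\R/\Z$. Borodzik, Dangskul and Ranicki \cite{BDR} proved that for smooth $M$ every regular level set $\map^{-1}(t)$ with $t\neq0$ is a Seifert surface; see also \cite{BA}. Thus the level sets always record the knot. One may ask the same about their orthogonal trajectories, the magnetic lines.

This question goes back to Ulam, who asked in 1935 whether the field of a closed knotted wire always has a knotted line; see \cite[Problem 18]{Scottish} and \cite[Section VII.7]{Ulam}. The closest earlier work is by Enciso and Peralta-Salas \cite{EP}. They proved that the knot types of a wire and of one of its closed lines can be prescribed independently. They also proved that every smooth wire is $C^0$-close to an isotopic one having a structurally stable closed line of its own knot type, so that the answer is positive for a dense set of wires.

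In this paper we show that the answer is negative for rectifiable curves, the natural domain of the Biot--Savart integral.

\begin{theorem}\label{thm:main}
Every tame knot type contains a Jordan curve $M\subset\R^3$ with the following properties.
\begin{itemize}
\item The curve $M$ has finite length. Outside a compact set of length zero it is locally a $C^1$ curve made of finitely many straight segments and circular arcs.
\item The magnetic field of a steady current in $M$ has no closed line.
\item Almost every magnetic line is recurrent.
\end{itemize}
\end{theorem}

A closed line means a non-constant periodic trajectory in $\R^3\setminus M$. We do not decide the question for wires that are smooth everywhere.

The last item indicates the difficulty. The field is real analytic and volume preserving, and the flux cannot be disposed of at the singular points of the wire. The plugs used to open closed orbits, as in \cite{Kuperberg}, are not available, because the field is locally the gradient of a harmonic function. Moreover, even very simple systems of wires have chaotic fields \cite{AP}, and positive entropy on a compact invariant set forces closed lines, indeed knotted ones \cite{Katok,FW}. All of this entropy has to be removed.

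We construct nested families of small boxes such that a closed line would have to cross a box of every generation. Coils, called funnels, concentrate the flux of one generation into the next. This costs length proportional to the flux $F_n$ through the boxes, so we need $\sum F_n<\infty$. Part of a box can be discarded if the lines leaving it are sure to enter a part that is kept. To discard enough, the return map must have bounded distortion, and we reduce the distortion by other coils, called lenses. The main point is that funnels create much less distortion than lenses remove, and that neither creates closed lines.

Several ideas come from elsewhere. Approximating a smooth current by many loops joined into one wire is used in \cite{EP}. The general scheme resembles the method of Anosov and Katok \cite{AK}. Lowering an averaged expansion rate by local perturbations is an idea of Shub and Wilkinson \cite{SW} and of Baraviera and Bonatti \cite{BB}; compare also \cite{Bochi}. The argument near turning points is a variant of the Bendixson--Dulac criterion. The proofs below use none of the results of these papers.

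Section~\ref{sec:def} fixes the notation. In Section~\ref{sec:zigzag} we study lines near a wire placed in a strong field. Funnels and lenses are the subject of Sections~\ref{sec:funnel} and~\ref{sec:lens}. They are assembled in Section~\ref{sec:chambers}, and Section~\ref{sec:estimate} contains the main estimate. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}.

\section{Definition of the field and of the distortion}\label{sec:def}

The field of a finite union $M$ of closed oriented rectifiable curves is
\[B_M(x)=\frac12\int_M\frac{dy\times(x-y)}{|x-y|^3}=\pm2\pi\nabla\map(x).\]
A straight wire has the field $e_\phi/\rho$, where $\rho$ always denotes the distance to the wire. Away from $M$ the field is \emph{harmonic}, that is, free of curl and divergence. In particular, a simply connected region without wire contains no closed line. If $M$ bounds a chain $\Sigma$, then
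\begin{equation}\label{eq:basic}
|\nabla^jB_M(x)|\le C\int_M|x-y|^{-2-j},\qquad |\nabla^jB_M(x)|\le C\int_\Sigma|x-y|^{-3-j}.
\end{equation}
Under a dilation, the flux scales like length.

A \emph{segment} is a compact piece of a line of a harmonic field $B$. Families of segments carry the flux measure $\mu$. If the segments do not overlap and $f\ge0$, then
\begin{equation}\label{eq:flux}
\int\Big(\int_\gamma f\,dt\Big)d\mu(\gamma)\le\int_{\R^3}f.
\end{equation}

The \emph{distortion} of a linear isomorphism between Euclidean planes is
\[D(A)=\log\|A\|-\tfrac12\log|\det A|\ge0.\]
It is subadditive. For a segment $\gamma$, let $D(\gamma)$ be the distortion of the linearized holonomy between the planes orthogonal to $B$ at the ends of $\gamma$. Let $D^*(\gamma)$ be the supremum of $D$ over all subsegments. If $\sigma\le C|\nabla B|$ is the norm of the trace-free part of the compression of $\nabla B$ to $B^\perp$, the variational equation gives
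\begin{equation}\label{eq:sigma}
D^*(\gamma)\le C\int_\gamma\sigma\,dt.
\end{equation}

The construction depends on one large integer $\ell$. Fix a large absolute constant $p$ and set
\[\Lambda=4^\ell,\qquad\eta=\ell^{-3},\qquad\eps=\eta^p,\qquad\alpha=\eps^p,\qquad N=\alpha^{-p}.\]
Constants $c,C$, and those implied by $\asymp$, depend neither on $\ell$ nor on the generation. Exponents $C$ do not depend on $p$ either. The symbol $o(\cdot)$ refers to $\ell\to\infty$ and is uniform in the generation. Notice that $\log N=O(\log\ell)$, whereas $\log\Lambda\asymp\ell$.

For a compactly supported function $m$, let $B[m]$ be the decaying divergence-free field whose curl is $\curl(me_z)$.

\begin{lemma}[Discretization Lemma]\label{lem:disc}
Let $m$ be smooth and supported in a ball of radius $\Lambda$, and let $|m|,|\nabla m|\le G$, where $1\le G\le\Lambda$. Set $\Delta=G^{-1/2}/10$. There is a union of disjoint loops in the planes $z\in\Delta\Z$, within $2\Delta$ of the support of $\curl(me_z)$, whose field differs from $B[m]$ by at most
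\[C/\rho+C\ell/\Delta.\]
Outside the unit neighborhood of the support of $m$, the difference is at most $C\Delta^{-1}\int|x-y|^{-3}dy$, the integral being over the $2\Delta$-neighborhood of the support. The loops follow a square grid of step $\Delta$. For rotationally symmetric $m$ they may instead be coaxial circles with radii in $\Delta\Z$.
\end{lemma}
\begin{proof}
Divide each plane into squares, or annuli, of width $\Delta$. Give each piece the multiplicity $\lfloor m\Delta/2\pi\rfloor$, evaluated at one of its points. Neighboring multiplicities differ by at most $1$, so the boundary of this chain consists of simple loops. They become disjoint after rounding the corners.

Currents within $C\Delta$ of $x$ contribute $O(1/\rho+1/\Delta)$. For the rest, concentrating the current on the planes moves a density $O(G)$ by $O(\Delta)$, and taking integer parts changes the multiplicities by $O(1)$. By the two bounds in \eqref{eq:basic}, each operation changes the field by at most $C\Delta^{-1}\int_{|x-y|\ge\Delta}|x-y|^{-3}dy$.
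\end{proof}

\section{Behavior of lines near a zigzag}\label{sec:zigzag}

\begin{definition}
Let $B$ be the field of a wire and let $b$ be a smooth \emph{guide field}. A part of the wire is a \emph{zigzag of mesh $w$} if the following conditions hold.
\begin{itemize}
\item[(Z1)] It is a polygon with corners rounded by circular arcs. Edges and arcs have length $\asymp w$, each arc turns by at most $\pi-c$, and there is an embedded tubular neighborhood of radius $2w$ containing no other wire.
\item[(Z2)] For each of its points $y$ we have $|b(y)|w\ge\alpha^{-9}$, and $|B-b(y)|\le C\alpha^2|b(y)|+C/\rho$ within distance $Cw$ of $y$.
\item[(Z3)] On each edge the unit tangent $t$ satisfies $|b\cdot t|\ge c\alpha|b|$, and $b\cdot t$ takes both signs on any $C$ consecutive edges.
\end{itemize}
The constants in (Z1) and (Z3) are absolute. The mesh may vary, provided it is comparable at nearby points. An edge whose direction is within angle $\alpha$ of $\pm b$ may be arbitrarily long. The \emph{tube} is the set $\{\rho\le w\}$.
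\end{definition}

A curve of bounded geometry on a scale larger than $w$ can be isotoped by $O(w)$ to satisfy (Z1) and (Z3). Indeed, inscribe a polygon and replace each edge by a small unknotted pattern of boundedly many edges with slopes at least $c$ relative to $b^\perp$, some ascending and some descending. A \emph{band} is the boundary of a strip of width $\asymp w$, treated in this way.

We work near a point $y$ of a zigzag, rescaled so that $|b(y)|=1$. Let $B'$ be the Biot--Savart integral over an arc of length $\asymp w$ around $y$. The components of $B-B'$ are harmonic near $y$, so (Z2) and the mean value property give, in the tube,
\begin{equation}\label{eq:local}
B=B'+b(y)+E,\qquad|E|+w|\nabla E|\le C\alpha^2.
\end{equation}
Let $s(x)$ be the arc length parameter of the point of the wire nearest to $x$, called the \emph{foot} of $x$. The curvature is $O(1/w)$, hence at arc distance $u$ from the foot the integrand of $B'(x)\cdot t(s(x))$ is $O\big(w^{-1}|u|(\rho+u^2/w)(\rho^2+u^2)^{-3/2}\big)$. Its integral is $O(1/w)$. Therefore
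\begin{equation}\label{eq:foot}
\dot s\ \text{ has the sign of }\ B\cdot t=b(y)\cdot t+O(\alpha^2).
\end{equation}

For $0<\tau\le1/10$ let $V_\tau$ be the part of the tube where, in these units, $\rho\le\tau$ or $|B|\le\tau$. A \emph{$\tau$-excursion} is a maximal segment in $V_{2\tau}$ that meets $V_\tau$.

\begin{lemma}[Tube Lemma]\label{lem:tube}
The $\tau$-excursions along a zigzag of length $L$ satisfy
\[\int(1+D^*)\,d\mu\le C\tau^{1/3}L.\]
\end{lemma}
\begin{proof}
The statement is invariant under scaling. For $\rho\le1$, the field differs from that of the tangent line at the foot by $O(\log(2/\rho))$, and the difference has gradient $O(1/\rho)$. Hence the flux through $\{\rho=\tau\}$ is $O(L\tau\log(1/\tau))$. In the moving frame $(e_\rho,e_\phi,t)$ the variational equation is
\[\dot v_\rho=0,\qquad\dot v_\phi=-2\rho^{-2}v_\rho,\qquad\dot v_t=0,\]
up to errors $O(\rho^{-1}\log(2/\rho)|v|)$. So the norm $(v_\rho^2+\rho v_\phi^2+v_t^2)^{1/2}$ has logarithmic derivative $O(\rho^{-5/3})$. On $\R^3/\R B$ it induces a norm comparable to the Euclidean one. Thus $D^*\le C+C\int\rho^{-5/3}dt$ for excursions near the wire, and \eqref{eq:flux} applies.

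If $|B|\le2\tau$, then $\rho\asymp1$. There the normal component of $B$ on each normal disk is $C^1$-close to the diffeomorphism $e_\phi/\rho+\mathrm{const}$. So $\{|B|\le2\tau\}$ has volume $O(\tau^2L)$, and $\nabla B$ is bounded on it. On an excursion into this set $|B|$ changes by a factor of $2$, so $1+D^*\le C\int|\nabla B|\,dt$. We use \eqref{eq:flux} again.
\end{proof}

\begin{lemma}[Turning Lemma]\label{lem:turn}
For large $\ell$, no closed line is contained in the tube of a zigzag.
\end{lemma}
\begin{proof}
Suppose such lines exist for a sequence $\ell\to\infty$. By (Z3) and \eqref{eq:foot}, the foot stays on one circular arc, in the interval where $|b\cdot t|\le C\alpha^2$. Along this arc $b\cdot t$ is a sinusoid whose end values have opposite signs and size at least $c\alpha$. So our interval lies at distance at least $c\alpha w$ from the ends, and on it $|\partial_s(b\cdot t)|\ge c\alpha/w$.

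Complete the arc to a circle, of curvature $\kappa$, and let $b'$ be $B$ minus the field of this circle. Near our interval $b'=b(y)+O(\alpha^2)$ and $|\nabla b'|\le C\alpha^2/w$. Let $s_0$ be the point of the wire where $b'\cdot t=0$, and let $2\lambda$ be $\kappa$ times the radial component of $b'$ there. Then $\lambda\to0$, $|\lambda|\ge c\alpha/w$, and $\nabla b'=o(\lambda)$.

Let $\xi\in\R^2$ be the position in the meridian half-plane relative to the wire, so $\rho=|\xi|$. When $\rho$ exceeds a large constant, $\dot\xi$ is within $1/10$ of a constant unit vector. Hence $R=\max\rho$ is bounded on the closed line. At the extrema of $s$ the tangential component of $b'$ vanishes, and this gives $|s-s_0|=o(R)$.

Multiply $B$ by $\kappa r$, where $r$ is the distance to the axis of the circle. The field of the circle becomes Hamiltonian in $\xi$. The constant field $b'(s_0)$ becomes a planar field of divergence $2\lambda$, which is $\lambda\xi$ plus a Hamiltonian field. Along the closed line we obtain
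\[\dot\xi=\nabla^\perp\psi+\lambda(\xi+o(R)),\qquad\dot\psi=\lambda(\xi+o(R))\cdot\nabla\psi.\]
After a rotation of the $\xi$-plane, $\psi=\psi_*+o(1)$ and $\nabla\psi=\nabla\psi_*+o(1/\rho)$, where $\psi_*=\log\rho-\xi_1$. The convergence is smooth away from the origin. Reversing time and orientation if necessary, assume $\lambda>0$.

Consider the point of the line where $\psi$ is maximal. It has $\rho\ge cR$. If $R\to0$, then $\dot\psi=\lambda(1+o(1))>0$ at this point, which is absurd. So we may assume $R\asymp1$.

The function $\psi_*$ has one saddle, at $(1,0)$. Its homoclinic loop bounds the compact set $\Omega=\{\psi_*\le-1,\ \xi_1\le1\}$, and all trajectories outside $\Omega$ are unbounded. Hence our line stays within $o(1)$ of $\Omega$. Since $\xi\cdot\nabla\psi_*=1-\xi_1$, we have $\dot\psi\ge c\lambda$ away from the origin and the saddle.

Near the saddle $P$ of $\psi$ choose coordinates with $\psi=\psi(P)-uv$, in which $\Omega$ corresponds to $u,v\ge0$. Then $\dot u=\omega u+O(\lambda)$ and $\dot v=-\omega v+O(\lambda)$ with $\omega\asymp1$. We have $u,v\ge-C\lambda$ on our line, since otherwise it would leave the vicinity of $\Omega$ in forward or backward time. Both components of the vector $(1,0)$ in these coordinates are negative, so
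\[\dot\psi\ge\lambda\big(c(|u|+|v|)-C\lambda\big).\]
The maximum of $\psi$ is therefore attained within $O(\lambda)$ of $P$, and equals $\psi(P)+O(\lambda^2)$. But the line must leave a fixed neighborhood of $P$, because a ball without wire contains no closed line. On its way out $\psi$ increases to at least $\psi(P)+c\lambda$, a contradiction.
\end{proof}

\begin{lemma}[Cone Lemma]\label{lem:cone}
There are absolute constants $\vartheta>0$ and $C_0$ with the following property. Suppose that in some region the wire is a zigzag, and that both $b$ and, outside the tube, $B$ are within angle $\vartheta$ of $e_z$. Then the region contains no closed line, and a segment in it from $x$ to $x'$ satisfies
\[|x'-x|\le C_0(z'-z)+C_0(w(x)+w(x')).\]
Here $w(\cdot)$ is the mesh in the tube and $0$ elsewhere.
\end{lemma}
\begin{proof}
Outside a thin tube $\rho\le C/|b|$ we have $\dot z\ge|\dot x|/2$. Consider a maximal subsegment that begins and ends in the thin tube and does not leave the tube. By \eqref{eq:foot}, its foot crosses boundedly many edges, and always moves in a direction with vertical component at least $-2\vartheta$. Apart from ascending long edges, it moves by $O(w)$ and loses at most $C\vartheta w$ in height. Before the next such subsegment the line travels a distance at least $w/2$ outside the thin tube, gaining at least $w/4$. For small $\vartheta$ this proves the inequality. It also shows that a closed line must lie in the tube, which Lemma~\ref{lem:turn} excludes.
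\end{proof}

\section{The field of a funnel}\label{sec:funnel}

A funnel multiplies a uniform field by about $\Lambda$. Its wires occupy only a small part of the flux. We describe a funnel of radius $1$ in the field $Ne_z$; the same description applies to any strength $\asymp N$. We use cylindrical coordinates $(r,\theta,z)$ and fix $\ell'\in\{\ell-1,\ell+1\}$.

\subsection{The model field}
Let $\chi_0$ increase from $0$ on $(-\infty,1-\eta]$ to $1$ on $[1,\infty)$, with $j$-th derivative $O(\eta^{-j})$. Let $f\colon\R\to[1/2,1]$ be smooth, equal to $1/2$ on $[-1,1]$ and to $1$ outside $[-3/2,3/2]$. Consider the diffeomorphism
\[(\zeta,z)\mapsto\Big(\big(f(\eps z)+(1-f(\eps z))\chi_0(|\zeta|)\big)\zeta,\ z\Big),\qquad\zeta\in\R^2.\]
Put $\varsigma=(1-3\eta)/2$. Push forward the flux form of $Ne_z$ by the copies of this map scaled by $\varsigma^j$, successively for $j=0,\dots,\ell'-1$. This gives a divergence-free field $B^0$, for which the original horizontal coordinate $\zeta$ is a first integral. Set
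\[T_0=\{r\le2,\ |\eps z|\le2\},\qquad T_j=\{r\le(1+2\eta)\varsigma^j,\ |\eps z|\le\tfrac74\varsigma^j\}\quad(j\ge1).\]
Before the $j$-th copy is applied, the field on $T_j$ is $4^jNe_z$. We call $T_j\setminus T_{j+1}$ \emph{stage $j$}. The last stage, $T_{\ell'}$, is the \emph{throat}.

On stage $j$ we measure lengths in units of $\varsigma^j\asymp2^{-j}$ and fields in units of $4^jN$. The unit of flux is then $\asymp N$ on every stage, and a wire carries current $1/N_j$, where $N_j\asymp2^jN$. In these units $c\eta\le B^0_z\le4$, and $B^0$ is within angle $O(\eps)$ of $e_z$.

Let $m_j$ be the change of $B^0_z$ caused by the $j$-th copy. The corresponding change of $\curl B^0$ is $\curl(m_je_z)$ plus a term $\partial_zB^0_r\,e_\theta$. The latter is $\curl(m_j'e_z)$, where $m_j'$ is supported in $T_j$ and is $O(\eta^{-C}\eps^2)$ together with its first few derivatives. The guide field is
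\[b=Ne_z+\sum B[m_j]=B^0-\sum B[m_j'].\]
It is rotationally symmetric and has no $\theta$-component. The fields $B[m_j']$ decay like dipoles, so on every stage
\begin{equation}\label{eq:guide}
|b-B^0|+|\nabla(b-B^0)|\le\eta^{-C}\eps^2.
\end{equation}

\subsection{The wire}
Apply Lemma~\ref{lem:disc} to each $m_j$. This gives circles on a grid of step $\Delta_j=\eta^CN_j^{-1/2}$. Put $w_j=\alpha^{-10}/N_j\ll\Delta_j$. Replace each circle by an inscribed polygon with edges of length $\asymp w_j$, whose vertices are alternately raised and lowered by $\alpha w_j$, and round the corners.

We join the circles by bands. On stage $j$, a vertical \emph{trunk} runs along $r=1+\eta$. For each plane of circles, a horizontal branch runs inwards from the trunk, at height $O(w_j)$ above the plane, and is joined to each circle by a band of length $O(w_j)$. A central branch is prolonged to the next trunk. The first trunk has a horizontal band leading out to $r=3$, where we close it up. The last prolonged branch enters the throat in the plane $z=0$ and ends there; it is the \emph{lead}.

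If the circles are attached in order of decreasing radius, each bounds a disk missing the wire built so far. So attaching a funnel to another wire by a band is an isotopy. In the units of stage $j$, the circles have length and spanning area at most $\eps^{-C}N_j$, and the bands have length at most $\eps^{-C}N_j^{1/2}$. All the circles lie in the \emph{shell}
\[\mathcal S=T_0\cap\{1-4\eta\ell\le|\zeta|\le1+2\eta\},\]
at distance at least $c\eta$ from its complement.

By Lemma~\ref{lem:disc} and \eqref{eq:basic}, the field $B_{\rm fun}$ of this wire satisfies, on stage $j$,
\begin{equation}\label{eq:funnel}
|Ne_z+B_{\rm fun}-b|\le\alpha^2+C/(N_j\rho).
\end{equation}
The term $\alpha^2$ may be replaced by $\alpha^3$ here. Outside $T_0$, in the original units, the part of $B_{\rm fun}$ not due to bands is bounded by the \emph{tail}
\begin{equation}\label{eq:tail}
\eta^{-C}\eps^2N\int_{|\eps u|\le2}(1+|x-ue_z|)^{-3}du.
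\end{equation}
Its gradient satisfies the same bound with exponent $-4$.

\begin{lemma}[Funnel Lemma]\label{lem:funnel}
Let $B=Ne_z+B_{\rm fun}+b'$, where $b'$ is harmonic and $|b'|+|\nabla b'|\le\alpha^3$ in the units of each stage. We allow a part of the throat to be excluded from the domain. For segments in $T_0$ the following holds.
\begin{itemize}
\item[(a)] The Cone Lemma applies, and $\zeta$ varies by at most $\eta$ along every segment.
\item[(b)] We have $\int\sigma=o(N)$ over $T_0\setminus(\mathcal S\cup V_{1/10})$.
\item[(c)] The segments crossing $T_0$ that meet $\mathcal S$ satisfy $\int(1+D^*)\,d\mu=o(N)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Condition (Z2) follows from \eqref{eq:funnel}, and (Z3) holds on the circles because $b_\theta=0$. Outside an $O(w_j)$-neighborhood of the wire we have $|d\zeta/dz|\le\eta^{-C}\eps^2$, and each stage has height $O(1/\eps)$. Apart from the trunk, that neighborhood lies in $O(1/(\eps\Delta_j))$ horizontal slabs of thickness $O(w_j)$. By the Cone Lemma, each slab changes $\zeta$ by $O(w_j)$. The trunk follows a line of $B^0$, so between the first and the last visit to it $\zeta$ changes by $O(w_j)$. The sum over all stages is less than $\eta$.

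(b) Outside $\mathcal S$ the matrix $\nabla B^0$ is $O(\eps)\operatorname{diag}(1,1,-2)+O(\eps^2)$. Hence
\[\sigma\le C\big(\eps^2+\eps\,\angle(B,e_z)+|\nabla(B-B^0)|\big).\]
By \eqref{eq:guide} and interior estimates, the integral over one stage is at most $\eta^{-C}\eps$ units of flux, apart from the bands. By \eqref{eq:basic}, the bands contribute $O(\ell)$ times their length, that is, $\eps^{-C}N_j^{-1/2}$ units.

(c) By (a), these segments stay where $\big||\zeta|-1\big|\le5\eta\ell$. So they have flux $O(\ell^{-2}N)$, and $r\asymp1$ on each stage. We use the approximate rotational symmetry, which is measured by $\Theta=B\cdot\partial_\theta$. For a closed wire $M$,
\[(B_M\cdot\partial_\theta)(x)=\frac12\int_M\frac{(\partial_\theta(y)\times dy)\cdot(x-y)}{|x-y|^3},\]
because replacing $\partial_\theta(x)$ by $\partial_\theta(y)$ changes the integrand by an exact form. On our circles $|\partial_\theta\times t|\le C\alpha$. Put $\tau=\alpha^{1/10}$ and remove $V_\tau$ and the tubes of the bands. On the rest of each stage the formula above and \eqref{eq:basic} give
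\begin{equation}\label{eq:theta}
\begin{gathered}
\eps^C\tau\le|B|\le\eps^{-C}/\tau,\qquad|\Theta|\le\eps^{-C}\alpha/\tau,\\
\int|\nabla\Theta|\le\eps^{-C}\alpha,\qquad\int|\nabla B|\le\eps^{-C}.
\end{gathered}
\end{equation}

Let $v\perp B$ be transported by the linearized holonomy. Then $\dot v=\nabla_vB-\omega B$, with $|\omega|\le2|\nabla B||v|/|B|$. Set $X=(B\times v)\cdot\partial_\theta$ and $Y=d\theta(v)$. We divide $X$ by the common unit of flux, so that neither quantity depends on the stage. Since $\curl B=0$ and $\operatorname{div}B=0$,
\[\dot X=-(B\times v)\cdot\nabla\Theta,\qquad\dot Y=v\cdot\nabla(\Theta/r^2)-\omega\Theta/r^2.\]
Where \eqref{eq:theta} holds, $|\Theta|\ll|B|$, and so $|v|\asymp|X|/|B|+|Y|$. Therefore
\[\Big|\frac d{dt}\log|(X,Y)|\Big|\le\eps^{-C}\tau^{-2}\big(|\nabla\Theta|+|\Theta|+|\Theta||\nabla B|\big).\]
The right hand side has integral at most $\eps^{-C}\alpha\tau^{-3}$.

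Passing between the norms $|v|$ and $|(X,Y)|$ costs distortion $O(\log(1/\tau))=O(\log\ell)$. We do so at both ends of a subsegment, which costs $O(\ell^{-2}\log\ell)$ units of flux in total. We also do so at the ends of each $\tau$-excursion. By the Tube Lemma these excursions cost at most $\eps^{-C}\tau^{1/3}$, including their own distortion. Finally, the flux into the tubes of the bands is at most $\alpha^{-C}N^{-1/2}$. The distortion inside these tubes has the same bound, by \eqref{eq:sigma} and the Tube Lemma. The sum over all stages is $o(1)$.
\end{proof}

\section{The field of a lens}\label{sec:lens}

A lens consists of long wires parallel to the ambient field. Its holonomy is close to the flow of a planar field
\begin{equation}\label{eq:vortex}
v=\nabla^\perp\sum_j s_j\log|\zeta-\zeta_j|,\qquad s_j=\pm1,\qquad\sum s_j=0.
\end{equation}

\begin{remark}\label{rem:stable}
The time $T$ maps $\phi$ of $v$ are stable in the following sense. Replace $v$ on a bounded set by $(1+a)v+e$, where $a$ and $e$ depend on time and tend to $0$ in $C^1$, and where the new flow distorts area by a factor tending to $1$. Then $d\phi$ converges almost everywhere. As in the Tube Lemma,
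\[\log\|d\phi\|\le C+C\int_0^T\rho^{-5/3}dt+\log^+\frac1{\rho(0)}+\log^+\frac1{\rho(T)}.\]
So the functions $\log\|d\phi\|$ are uniformly integrable.
\end{remark}

\begin{lemma}\label{lem:planar}
There are a field \eqref{eq:vortex} with $\sum s_j\zeta_j=0$, a unit vector $u$ and $T>0$, such that the time $T$ map $\phi$ satisfies
\[\int_{\R^2}\log|(d\phi)^{\mathsf T}u|<0.\]
\end{lemma}
\begin{proof}
Identify $\R^2$ with $\mathbb C$. Put $f(\zeta)=(\zeta-1)/(\zeta+1)$ and
\[\psi_\nu=\frac1\nu\log\left|\frac{f^\nu-4^{-\nu}}{f^\nu-2^{-\nu}}\right|,\qquad v_\nu=\nabla^\perp\psi_\nu.\]
The field $\nu v_\nu$ has the form \eqref{eq:vortex}. As $\nu\to\infty$, the field $v_\nu$ tends to $\nabla^\perp\log|f|$ on the annulus $\mathcal A=\{1/4<|f|<1/2\}$ and to $0$ outside it. The limit flow $\phi^t$ preserves $\mathcal A$, and
\[\frac d{dt}\Big|_{t=0}\int_{\mathcal A}\log|(d\phi^t)^{\mathsf T}u|=\pm\operatorname{Im}\Big(u^2\int_{\mathcal A}(\log f)''\Big).\]
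Here $(\log f)''=(\zeta+1)^{-2}-(\zeta-1)^{-2}$. Over the disk $\{|f|<a\}$ the first term has integral $\pi a^2$, by the mean value property, and the second has principal value $0$. Hence $\int_{\mathcal A}(\log f)''=3\pi/16$. So the integral in the statement is negative for the limit flow, for a suitable $u$ and a small $t$.

Outside collars of width $\nu^{-2/3}$ around $\partial\mathcal A$, the $C^2$ error of $v_\nu$ is $O(e^{-c\nu^{1/3}})$, and its gradient decays like $|\zeta|^{-3}$. Trajectories starting in the collars stay in collars of comparable width. In the frame $(v_\nu,v_\nu^\perp/|v_\nu|^2)$ the derivative of the flow is unipotent, with off-diagonal entry at most $2\int|\nabla v_\nu||v_\nu|^{-2}dt$. On the collars
\[|v_\nu|\ge e^{-C\nu^{1/3}},\qquad|v_\nu|+|\nabla v_\nu|\le\nu^C\rho^{-2},\]
and conservation of $\psi_\nu$ shows that $\log\rho$ changes by $O(\nu^{1/3})$. Thus $\log\|d\phi\|\le C\nu^{1/3}+C\log(1/\rho)$, and the collars contribute $O(\nu^{-1/3})$. The integral is therefore negative for a large $\nu$.

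To obtain $\sum s_j\zeta_j=0$, add a distant copy rotated by $\pi$. It has the same integral. By Remark~\ref{rem:stable} and the integrability of $\nabla v$ at infinity, the integral for the pair tends to twice the original one as the distance grows.
\end{proof}

We realize this flow in the field $\beta e_z$, with mesh $w=\alpha^{-10}/\beta$. Scale the points $\zeta_j$ by $R$, a large constant multiple of $w$. Erect over them vertical wires of length $T\beta R^2\asymp\alpha^{-10}w$, oriented by the signs $s_j$. Close them in pairs by zigzags at the two ends, so that the loops bound disjoint vertical strips. This is a \emph{lens}. As $\sum s_j=0$ and $\sum s_j\zeta_j=0$, its field at distance $d\ge Cw$ is $O(w^2/d^3)$. By rotating it we can prescribe $u$.

Let $r\asymp N/\beta$. An \emph{array} consists of parallel lenses on a lattice of step $KR$ filling a square of side $r/2$, joined by bands at their lower ends. Its \emph{middle slab} is the set of heights between the ends and at distance at least $w/\alpha$ from them. Let $G$ be the holonomy across the middle slab, starting from the concentric square of side $3r/4$.

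\begin{lemma}[Lens Lemma]\label{lem:lens}
There are positive constants $K,\delta_0,g_0,c_0,C_1$ with the following property. Suppose the field of all other wires is $\beta e_z+o(1/w)$ near the array, with gradient $o(1/w^2)$. Then for large $\ell$:
\begin{itemize}
\item[(a)] the mean of $\log\big(|(dG)^{\mathsf T}u|+\delta_0\|dG\|\big)$ is at most $-g_0$, and $\det dG=1+o(1)$;
\item[(b)] $D(dG)$ is uniformly integrable, and $3c_0\le D(dG)\le C_1$ on a proportion at least $g_0$ of the flux;
\item[(c)] the mean of $D^*$ across the middle slab is $O(\log\ell)$.
\end{itemize}
\end{lemma}
\begin{proof}
Vertical wires do not contribute to $B_z$, so $z/(\beta R^2)$ can serve as time. Near one lens, in units of $R$, the equation of the lines is as in Remark~\ref{rem:stable}, with $a=o(1)$ and $e=O(K^{-3})+o(1)$. Choose a disk of large radius $R_0$ on which the integral of Lemma~\ref{lem:planar} is close to its full value. The rest of the lattice square contributes $O(R_0^{-2}+K^{-2}+K^2\delta_0)+o(1)$. Choosing $R_0$, then $K$, then $\delta_0$ gives (a). The negative integral implies that $d\phi$ is not a rotation on some set of positive measure, so Remark~\ref{rem:stable} also gives (b). Finally, the length of the wire is comparable to the flux, and $|\nabla B|\le C/\rho^2$ inside the array. The Tube Lemma and \eqref{eq:sigma} give the bound $O(\log(\beta w))$, which is (c).
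\end{proof}

\section{Nested chambers}\label{sec:chambers}

We construct wires $M_0,M_1,\dots$ with fields $B_0,B_1,\dots$. Some choices are left open until Section~\ref{sec:proof}. Everything in this section and the next holds however they are made. Set
\[a_n=\Lambda^{-n},\qquad\beta_n=N\Lambda^{n+1/2}.\]

\begin{definition}
A \emph{chamber} $\cC$ of generation $n$ is a box of the following kind. A neighborhood of it of width $\asymp a_n$ meets $M_n$ only in one band, the \emph{lead}. The field $b_\cC=B_n-B_{\rm lead}$ has size $\asymp\beta_n$. On the scale $a_n$ it is constant up to a relative $C^3$ error $o(1/\ell)$, or up to a small fixed error if $n=0$. We take the $z$-axis along $b_\cC$ at the center, and label the lines of $b_\cC$ by their intersections $y\in\R^2$ with the plane $z=0$. With $|y|$ the maximum norm, for some $a\asymp a_n$,
\[\cC=\{|y|\le(1+4/\ell)a,\ |z|\le\theta_0a\}.\]
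The small constant $\theta_0$ is fixed in Lemma~\ref{lem:start}. We distinguish:
\begin{itemize}
\item the \emph{active zone} $\{|y|\le(1+1/\ell)a,\ |z|\le a/\ell\}$;
\item the \emph{entrance} $\{|y|\le(1+2/\ell)a,\ z=-\theta_0a\}$ and the \emph{exit} $\{|y|\le(1+3/\ell)a,\ z=\theta_0a\}$, together called \emph{faces};
\item the \emph{live square} $\{|y|\le a\}$, regarded as a subset of either face.
\end{itemize}
The lead has mesh $\asymp\alpha^{-10}/\beta_n$. It runs along the plane $z=0$ and ends at $|y|=(1+\frac1{3\ell})a$, so that $M_n$ meets the active zone in one unknotted arc.
\end{definition}

The chambers of one generation are disjoint. Let $Z_n$ be the union of their active zones.

\subsection{The inductive step}
Divide the live square of $\cC$ into equal closed \emph{tiles} of side $\asymp\Lambda^{-1/4}a$. Subdivide the tiles into \emph{cells} of side $r$, where $|b_\cC|r^2=(1+o(1))\beta_{n+1}a_{n+1}^2$ at the center, and extend this grid to the plane. Then $r\asymp\Lambda^{-1/2}a_n$ and $\beta_nr\asymp N$. Some tiles will be \emph{discarded} and the others \emph{kept}. Some kept tiles will be given a direction $u$.

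For each cell within $\Lambda^{-1/3}a$ of a kept tile we insert a funnel of radius $r$. It is centered on the line of $b_\cC$ through the center of the cell, and is adapted to the value of $b_\cC$ at its own center. To separate the funnels, put $S=\lceil\alpha^{-4}\rceil$, color the cells $S$-periodically with colors $1,\dots,S^2$, and place color $i$ at height $iSr$.

If a tile has a direction $u$, we place an array of lenses with this direction over each of its cells that is at distance at least $2\Lambda^{-1/3}a$ from the boundary of the tile. The arrays are at height $2S^3r$, parallel to $b_\cC$.

We join everything to the end of the lead by bands. These consist of one trunk along a line of $b_\cC$, and of one comb at each of the $S^2+1$ heights. Their length is $O(Sr)$ per cell. This gives $M_{n+1}$.

In the throat of each funnel we put a chamber of generation $n+1$, a \emph{child} of $\cC$. To define its live square, project the cell along $b_\cC$ to the $\zeta$-plane of the funnel, take the smallest square containing the projection, and enlarge it by the factor $1+1/\ell$. We choose $\ell'=\ell\pm1$ so as to keep the ratio of the field strength to $\beta_{n+1}$ in a fixed interval.

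The wire added to $\cC$ has length at most $N^C\beta_na_n^2$. It spans a chain of area at most $N^Cr^2$ over each cell, lying at distance at least $ca/\ell$ from the boundary of the active zone.

\subsection{The limit curve and its field}
The wire $M_{n+1}$ arises from $M_n$ by an isotopy supported in the interior of $Z_n$. Let
\[M=\bigcap_nZ_n\ \cup\ \bigcup_n(M_n\setminus Z_n).\]

\begin{lemma}\label{lem:tame}
There is an orientation preserving homeomorphism of $\R^3$ taking $M$ to $M_0$. Suitable parametrizations of $M_n$ converge uniformly to one of $M$.
\end{lemma}
\begin{proof}
Each active zone, with its arc of $M_n$, is a trivial ball pair. It can be shrunk to an arbitrarily small one by a homeomorphism that preserves $M_n$ and is supported in a given neighborhood. So we can choose inductively homeomorphisms $h_n\colon(\R^3,M_n)\to(\R^3,M_0)$, with $h_{n+1}=h_n$ outside $Z_n$, such that the components of $h_n(Z_n)$ have diameter at most $2^{-n}$. Both $h_n$ and $h_n^{-1}$ converge uniformly.
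\end{proof}

Let $x_\cC$ be the center of $\cC$. Summing over generation $n$, define
\[W_n(x)=\beta_na_n^3\sum_\cC|x-x_\cC|^{-3},\qquad\|b\|_n=\sup_{\R^3\setminus Z_n}|b|/W_n,\]
for fields $b$ harmonic outside $Z_n$. A chamber has $O(\Lambda)$ children, and $\beta_{n+1}a_{n+1}^3=\Lambda^{-2}\beta_na_n^3$. Together with \eqref{eq:basic} this gives, chamber by chamber,
\begin{equation}\label{eq:W}
W_{n+1}\le\ell^C\Lambda^{-1}W_n\ \text{ outside }Z_n,\qquad\|B_{n+1}-B_n\|_n\le N^C\Lambda^{-1/2}.
\end{equation}
Hence $B_n$ converges on $\R^3\setminus M$ to a harmonic field $B$. Call $b$ \emph{admissible} in generation $n$ if $\|b\|_n\le\Lambda^{-2/5}$. Then $B-B_n$ is admissible. From now on, lines and flux refer to $B$ unless stated otherwise.

On a chamber of generation $n$, the other chambers contribute $O(\beta_n)$ to $W_n$. Indeed, its $O(\Lambda)$ siblings are at distance at least $\Lambda^{1/2}a_n$, and the remaining chambers are covered by \eqref{eq:W} and induction. It follows that on $\cC\setminus Z_{n+1}$ the field $B$ is the sum of $b_\cC$ and the field of the lead and of the wire added to $\cC$, up to an error $O(\ell^C\Lambda^{-2/5})$ relative to the guide field.

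At a funnel or an array, the tails \eqref{eq:tail} of the other funnels add up to $O(\ell S^{-3}\beta_n)=o(\alpha^{10}\beta_n)$. Thus the hypotheses of the Funnel Lemma and of the Lens Lemma are satisfied, and the children are indeed chambers. The whole wire in $\cC\setminus Z_{n+1}$ is a zigzag, with guide field $b_\cC$ plus the fields $B[m_j]$ of all the funnels, and the Cone Lemma applies there.

\begin{lemma}[Crossing Lemma]\label{lem:cross}
Let $\cC$ be a chamber of generation $n$.
\begin{itemize}
\item[(a)] Along a segment in $\cC\setminus Z_{n+1}$ the coordinate $y$ varies by $o(\Lambda^{-1/3}a)$. Within the layers of funnels it varies by at most $r/\ell^2$, provided that inside a funnel the horizontal position is replaced by $\zeta$.
\item[(b)] A closed line that meets the part $|y|\le(1+2/\ell)a$ of $\cC$ runs through $\cC$ from the bottom to the exit, with $y$ varying by less than $\Lambda^{-1/3}a$. If it enters through a kept tile, then it enters a child through its live square.
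\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider first the layers of funnels, for as long as the variation is less than $r$. The segment meets boundedly many funnels, each of which contributes $O(\eta r)$. The tail of a funnel at horizontal distance $jr$ contributes $O(\eta^{-C}\eps r/j^2)$, and the sum over all funnels is $O(\eta r)$. Surround the combs by slabs, and the trunk by a tube, of thickness $N^{-1/2}r$. As in Lemma~\ref{lem:funnel}(a), these contribute $O(S^2N^{-1/2}r)$. Outside them the bands and the arrays have relative field at most $\alpha^{-C}/N$. The total is less than $r/\ell^2$.

The whole region $|z|\le N^Cr$ contributes at most $N^Cr$, by the Cone Lemma. Beyond it the relative difference between $B$ and $b_\cC$ is at most $N^Cr/|z|+\ell^C\Lambda^{-2/5}$. Integration in $z$ completes the proof of (a).

(b) Every chamber meets $M$, so a closed line misses all chambers of high generation. We use downward induction. The crossing of a child is an almost vertical ascent, much longer than the mesh there. In the proof of the Cone Lemma it can be counted as motion outside the thin tube. So the line does not stay in $\cC$, and the estimates of (a) hold for it. The last claim follows because the live square of a child exceeds its cell by a margin $\asymp r/\ell$.
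\end{proof}

\subsection{The first wire}

\begin{lemma}[Starting Lemma]\label{lem:start}
In every tame knot type there is a zigzag $M_0$, with chambers of generation $0$, such that every closed line of $B$ enters one of them through its live square.
\end{lemma}
\begin{proof}
Take a smooth function $P$ equal to $1/|x|$ outside the unit ball. With $m=\nabla^2P$ the Laplacian of $P$, let
\[b=B[m]=(-P_{x_1z},\,-P_{x_2z},\,P_{x_1x_1}+P_{x_2x_2}).\]
Outside the ball this is a dipole field. For generic $P$ the zeros of $b$ are non-degenerate.

We first arrange that $\curl b=0$ near the zeros. The linearizations produced by cubic terms of $P$ are exactly the matrices
\[L=\begin{pmatrix}A&u\\v^{\mathsf T}&-\tr A\end{pmatrix},\qquad A=A^{\mathsf T},\quad u,v\in\R^2.\]
An invertible $L$ can be joined to a symmetric one through invertible matrices of this form. To see this, make $A$ invertible. Then $\det L$ is a constant plus a quadratic form of signature $(2,2)$ in $(u,v)$, so the set where it has a given sign is connected. If $A$ is indefinite, this set contains a point with $u=v$. If $A$ is definite, move $u$ and $v$ to large multiples of an eigenvector, and then change the sign of that eigenvalue. Now cut off the terms of $P$ of order at least four at the zero, and let the cubic term follow this path as a slowly varying function of $\log|x|$. No new zeros appear.

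Let $Y$ be the closed ball of radius $2$, with small open balls around the zeros removed, chosen so that the support of $\curl b$ lies in the interior of $Y$. Take a maximal $d$-separated set $\{x_i\}$ in $Y$, where $d$ is small. For each $i$ take a square plate of side $100C_0d$, orthogonal to $b(x_i)$ and centered at distance $t_i\in[2d,3d]$ downstream from $x_i$. Nearby plates are almost parallel, and each has boundedly many neighbors. So the $t_i$ can be chosen successively to make the plates $cd$-separated, with $c$ independent of $d$. This fixes $\theta_0$.

Near each plate that is close to the support of $\curl b$, replace $P$ by its quadratic Taylor polynomial, using a cutoff on the scale $cd$. This changes $b$ by $O(d)$. Now $\curl b=0$ near all the plates. We fix $d$.

Apply Lemma~\ref{lem:disc} to $\beta_0m$. Place a knot of the given type outside $Y$ and attach a vertical band to it. Slightly above each plane of loops, attach to this band a tree of bands that follows the grid and avoids neighborhoods of the plates and of the zeros. Attach the loops to these trees, outer loops first. Finally attach a lead for each plate. All these operations are isotopies. Make the result a zigzag of mesh $\alpha^{-10}/\beta_0$ with guide field $\beta_0b$; condition (Z2) follows from Lemma~\ref{lem:disc} and \eqref{eq:basic}. The plates are the live squares of the chambers.

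Away from the zeros, the Cone Lemma applies to closed lines on every ball of radius $100C_0d$, with the $z$-axis along $b$. Crossings of chambers are treated as in Lemma~\ref{lem:cross}(b). A closed line meeting $Y$ passes within $d$ of some $x_i$, and so it enters the live square of the $i$-th chamber.

A closed line missing $Y$ lies in a region where $b=\nabla\varphi$. At any fixed distance from the zeros, $\varphi$ increases by a definite amount along it, by the Cone Lemma. So both extrema of $\varphi$ on the line are attained within $o(1)$ of the zero contained in that region. Hence $\varphi$ is almost constant on the line, and the whole line lies within $o(1)$ of that zero. There is no wire there, a contradiction.
\end{proof}

\section{The main estimate for passages}\label{sec:estimate}

Let $F_n$ be the flux entering the live squares of generation $n$. It is comparable to $\beta_na_n^2$ times the number of chambers.

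A \emph{passage of level $0$} is a segment from an exit of generation $0$ to the next face of generation $0$. A \emph{passage of level $n+1$} is a segment from an entrance of generation $n$, or an exit of generation $n+1$, to the next face of generation $n$ or $n+1$. By the Crossing Lemma, it stays in one chamber of generation $n$. Passages of level at most $n$ keep distance at least $ca_n/\ell$ from $Z_n$, and do not end in the live square of an exit of generation $n$.

Almost every starting point gives a passage. Indeed, by \eqref{eq:flux} the lines that stay bounded forever without meeting a face have flux zero. The same holds for lines that tend to the wire, by the Tube Lemma, and for unbounded lines, since $B=O(|x|^{-3})$.

The choices in generation $n$ must be made before $B$ is known. We therefore need to control the dependence of holonomies on the field. In \emph{$n$-units}, the coordinate on the faces of a chamber $\cC$ of generation at most $n$ is $y\,\big(|b_\cC(x_\cC)|/\beta_na_n^2\big)^{1/2}$. In these units all holonomies have determinant $\asymp1$, live squares of generation $n$ have side $\asymp1$, and tiles have side $\asymp q:=\Lambda^{-1/4}$.

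\begin{definition}
Let $G(y,b)$ be a holonomy of $B_n+b$ between faces, along lines that avoid $Z_n$. It is \emph{$\chi$-regular in generation $n$} at $(y_0,b_0)$, where $\chi\ge1$, if in $n$-units it is defined for $|y-y_0|,\|b-b_0\|_n\le1/\chi$, and on this set
\[\|\partial_y^2G\|,\ \|\partial_bG\|,\ \|\partial_b\partial_yG\|\le\chi\|dG\|,\qquad\text{where }dG=\partial_yG(y_0,b_0).\]
We also require that all these lines meet the same faces in the same order, and the same tiles on the exits of generation less than $n$.
\end{definition}

The chain rule and \eqref{eq:W} give two rules.
\begin{itemize}
\item[(R1)] A holonomy that is $\chi$-regular in generation $n$ is $\max(1,\Lambda^{-1/3}\chi)$-regular in generation $n+1$.
\item[(R2)] If $G_i$ is $\chi_i$-regular, then $G_2\circ G_1$ is $C\chi_1\chi_2\|dG_1\|^3$-regular.
\end{itemize}
For (R1), note that distances are multiplied by $\Lambda^{1/2}$, and norms of fields by at least $\ell^{-C}\Lambda$. The condition on tiles concerns only the faces met after the starting point. For (R2), use $\|dG_2\,dG_1\|\ge c\|dG_2\|/\|dG_1\|$.

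For a passage $e$ of level $n$, let $\chi(e)$ be the infimum of those $\chi\ge2+\|dG\|$ for which its holonomy is $\chi$-regular in generation $n$ at $b_0=B-B_n$.

\begin{theorem}[Main Estimate Theorem]\label{thm:estimate}
For $n\ge1$, the passages of level $n+1$ have total flux at most $3F_n$ and satisfy the following.
\begin{itemize}
\item[(a)] Delete from each passage its crossing of the middle slab of an array, if there is one. The remaining pieces satisfy $\int D^*d\mu=o(F_n)$. Outside a set of flux $o(F_n)$, the piece following an array has derivative $\mathrm{Id}+o(1)$ in the coordinate $y$.
\item[(b)] We have $\int\log\chi\,d\mu=o(\ell)F_n$.
\end{itemize}
For levels $0$ and $1$, the integral $\int\log\chi\,d\mu$ is finite.
\end{theorem}
\begin{proof}
The bound on the flux follows from $F_{n+1}\le(1+o(1))F_n$.

(a) The pieces in the funnels are covered by the Funnel Lemma. The bands, and the parts of the lenses outside the middle slabs, have total length $o(F_n/\ell)$. So the Tube Lemma takes care of their $\frac1{10}$-excursions. Elsewhere we use \eqref{eq:sigma} and \eqref{eq:flux}, and estimate $\int|\nabla B|$. The fields $b_\cC$ and the errors discussed after \eqref{eq:W} contribute $o(F_n)$. The tails contribute at most $\eta^{-C}\eps F_n$. The bands and lenses contribute $o(F_n)$, by \eqref{eq:basic} and the decay of the field of a lens. The same bound shows that $\int|\nabla B|\,dt=o(1)$ on most of the pieces following an array.

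(b) Rescale space so that $\beta_{n+1}a_{n+1}^2=1$. Then $\beta_n=N^2$ and $\beta_{n+1}=N^2\Lambda$. Call \emph{marked} the edges of the faces, and the edges of the tiles on exits of generation $n$. Let $\lambda(x)\le a_n$ be the largest radius of a ball around $x$ that misses the wire, $Z_{n+1}$ and the marked lines, and on which $|B-B(x)|\le|B(x)|/10$. For a passage, put
\[\delta=\min\big(1,\ \min_x\lambda(x)|B(x)|^{1/2}\big).\]
Divide the passage into $J$ steps, a step starting at $x$ having length $\lambda(x)/10$, except for the last. Use transversals with coordinates normalized by flux.

On the passage we have $W_{n+1}\lambda^2\le\ell^C$. Indeed, the children $\cC'$ of the given chamber contribute at most $Ca_{n+1}\sum|x-x_{\cC'}|^{-1}\le\ell^C$. The other chambers contribute at most $\ell^C\Lambda^{-1}\beta_na_n^2=\ell^C$. By interior estimates, each step is $\ell^C\delta^{-2}$-regular. Any product of consecutive derivatives of steps has norm at most $Ce^{D^*}$. The discrete Gronwall inequality gives
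\begin{equation}\label{eq:chi}
\chi\le\big(\ell Je^{D^*}/\delta\big)^C.
\end{equation}
The same faces and tiles are met, because the balls miss the marked lines. By (a) and Lemma~\ref{lem:lens}(c), we have $\int D^*d\mu=O(F_n\log\ell)$. It remains to estimate $\delta$ and $J$.

Let $b$ be the guide field. By the Tube Lemma, the passages that meet $V_\tau$, or come within $\tau/|b|$ of a marked line, have flux at most $N^C\tau^{1/3}F_n$. On the others $\lambda|B|^{1/2}\ge c\tau^{3/2}|b|^{-1/2}$, so $\delta\ge(\tau/\Lambda)^C$. All passages except for a set of flux $o(F_n)$ avoid the shells, and keep a distance $\ell^{-2}$, in the units of the stage, from the leads and the marked lines inside the funnels. For these passages $\lambda|B|^{1/2}\ge N^{-C}$ wherever $|b|\gg\beta_n$, so the bound improves to $\delta\ge(\tau/N)^C$. Integrating over $\tau$, we get
\[\int\log(1/\delta)\,d\mu\le CF_n\log N+o(F_n)\log\Lambda=o(\ell)F_n.\]

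In the region $|z|\ge N^Cr$, the radius $\lambda$ is at least a constant times the smaller of $|z|$ and the distance to the marked lines. So this region accounts for $O(\ell+\log(1/\delta))$ steps. Every full step satisfies $\int|B|^{3/2}dt\ge c\delta$, and the integral of $|B|^{3/2}$ over the regions $\{|z|\le N^Cr\}\setminus Z_{n+1}$ is at most $N^CF_n$. By \eqref{eq:flux} and Jensen's inequality, $\int\log J\,d\mu=o(\ell)F_n$. This proves (b).

The same argument gives finiteness for level $1$. For level $0$ we drop the upper bound on $\lambda$, and we must also consider the zeros and infinity. The zeros near those of the guide field are non-degenerate, and the flux reaching distance $\tau$ from them is $O(\tau^3)$. At infinity $B$ is close to a non-zero dipole field. So $\lambda|B|^{1/2}\ge c|x|^{-1/2}$, the flux reaching radius $R$ is $O(1/R)$, and $|\nabla B|$ and $|B|^{3/2}$ are integrable there. In this last paragraph the constants may depend on $\ell$. The logarithm of \eqref{eq:chi} is again integrable.
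\end{proof}

\section{Constructing a wire of finite length}\label{sec:proof}

We now make the choices. Take the constants of the Lens Lemma and put $g=\min(g_0,1)/4$. Fix $h>C_1+c_0+1$ with $e^{-2(h-1)}<\delta_0/2$, and then an integer $k>6/g$. Put $\gamma=1/(40k)$. Constants may now depend on $h$ and $k$. In generation $0$ we keep all tiles and use no lenses.

\subsection{Blocks and shortcuts}
In generation $n\ge1$ the passages of level at most $n$ are grouped into strings of consecutive passages, called \emph{blocks}. For $n=1$ each passage is a block. To some tiles $Q$ on the exits of generation $n$ we will attach a \emph{shortcut} $G_Q$, which is the composition of the first $j\le k$ blocks starting from $Q$. To obtain the blocks of generation $n+1$, we merge these $j$ blocks and the passage of level $n+1$ preceding them into one block. The other old blocks remain, and each other passage of level $n+1$ is a block.

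Thus a block consists of one passage, followed by a shortcut if the passage ends in a tile that has one. This description makes sense for the field $B_n+b$, for any admissible $b$. A block is \emph{ready} if it is $\Lambda^\gamma$-regular in generation $n$.

Let $Q$ be a tile on an exit of generation $n$. Given $y\in Q$ and an admissible $b$, follow the blocks starting from $y$. Stop at the first index $j$ at which one of the following occurs:
\begin{itemize}
\item the composition has distortion at least $h$;
\item the line has reached an entrance of generation $n$;
\item $j=k$.
\end{itemize}
If there is no pair $(y,b)$ for which all these blocks exist and are ready, call $Q$ \emph{unready}. Otherwise fix such a pair and let $G_Q$ be the composition.

By (R2), $G_Q$ is $\Lambda^{1/20}$-regular at $(y,b)$. Since $q$ and $\Lambda^{-2/5}$ are much smaller than $\Lambda^{-1/20}$, it is defined on the doubled tile $2Q$ for all admissible fields, and its derivative there is $dG_Q+o(\|dG_Q\|)$. In particular it is defined for $B$. By (R1) it is $1$-regular in all later generations.

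The tiles with shortcuts are of the following types.
\begin{itemize}
\item $Q$ is \emph{heavy} if $D(dG_Q)\ge h$.
\item $Q$ is \emph{long} if it is not heavy and $G_Q$ does not end at an entrance of generation $n$. Then $j=k$.
\item In the remaining cases the images $G_Q(2Q)$, over all admissible fields, form a set $Q^+$ of diameter $O(q)$ in an entrance. If $Q^+$ is not contained in the live square, $Q$ is \emph{marginal}. Otherwise $Q$ is \emph{removable} if $D(dG_Q)\ge c_0$, and \emph{idle} if $D(dG_Q)<c_0$.
\end{itemize}

A heavy tile receives lenses, with $u$ the direction most expanded by $dG_Q$. An idle tile receives lenses with any direction. Draw an arrow from a removable tile $Q$ to every tile meeting $Q^+$. We discard a maximal set of removable tiles among which there is no arrow, and in particular no loop. All other tiles are kept. This completes the construction.

\begin{proposition}\label{prop:noclosed}
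The field $B$ has no closed line.
\end{proposition}
\begin{proof}
We claim that a closed line enters a live square of every generation. For generation $0$ this is the Starting Lemma. Suppose the line enters a tile $Q$ of generation $n$. If $Q$ is discarded, then by the Crossing Lemma the line exits through $2Q$, and so it arrives in $Q^+$, which is covered by kept tiles. Thus it enters a kept tile in any case. By the Crossing Lemma it then enters a live square of generation $n+1$.

So the line meets chambers of every generation. This is impossible for a compact set disjoint from $M$.
\end{proof}

\subsection{Summability of the flux}
Let $U_n$, $H_n$, $L_n$, $R_n$, $I_n$ and $X_n$ be the fluxes through the unready, heavy, long, removable, idle and discarded tiles of generation $n\ge1$. Measuring them on the entrances rather than the exits changes them by a factor $1+o(1)$. Marginal tiles are mapped injectively into frames of width $O(1/\ell)$, so
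\begin{equation}\label{eq:partition}
F_n=U_n+H_n+L_n+R_n+I_n+o(F_n).
\end{equation}

\begin{lemma}\label{lem:discard}
We have $F_{n+1}\le F_n-X_n+o(F_n)$ and $R_n\le CX_n+o(F_n)$.
\end{lemma}
\begin{proof}
The first inequality holds because the live squares of the children carry the flux of the kept tiles, up to a factor $1+o(1)$.

Each tile is the origin of boundedly many arrows. It is also the target of boundedly many, because the images of distinct tiles under the flow of $B$ have disjoint interiors and area $\asymp q^2$. So a fixed proportion of the removable tiles without loops is discarded.

Suppose $Q$ has a loop. On the disk of radius $\Lambda^{-1/8}$ around $Q$, the map $G_Q$ is the map of first arrival at an entrance of generation $n$. Its derivative is $A+o(1)$ with $D(A)\ge c_0$. Hence $|(A-\mathrm{Id})v|\ge c$ for some unit vector $v$. On every line parallel to $v$, the set where $|G_Q(y)-y|\le Cq$ has length $O(q)$. So removable tiles with loops have density $o(1)$ in this disk. By a covering argument their flux is $o(F_n)$.
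\end{proof}

\begin{lemma}\label{lem:idle}
We have $I_n\le C(X_n+R_{n+1}+U_{n+1})+o(F_n)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lens}(b), lines of flux at least $cI_n$ cross an array over an idle tile $Q$ with distortion between $3c_0$ and $C_1$. Ignore those that $G_Q$ sends to discarded tiles. By the Crossing Lemma and Theorem~\ref{thm:estimate}(a), all the others, except for flux $o(F_n)$, behave as follows.

The line comes from a tile $Q'$ on the exit of a child. Its first block of generation $n+1$ consists of the passage through the array and the shortcut $G_Q$. Its second block is a passage of distortion $o(1)$ to an entrance of generation $n+1$. Both partial compositions have distortion between $2c_0-o(1)$ and $C_1+c_0+o(1)<h$.

If $Q'$ has a shortcut, then by regularity the pair used to define it has the same blocks, with the same distortions up to $o(1)$. So $Q'$ is unready, marginal or removable.
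\end{proof}

The lenses act through the quantity
\[P_n=\int\Big(D+\frac1k\Big)d\mu,\]
where the integral is over the blocks of generation $n$ for the field $B$, and $D$ is computed in the coordinates of the faces. By Theorem~\ref{thm:estimate}, $P_1$ is finite.

\begin{lemma}\label{lem:potential}
We have $P_{n+1}\le P_n-g(H_n+L_n)+CI_n+(3/k+o(1))F_n$.
\end{lemma}
\begin{proof}
Merging blocks does not increase the integral, since $D$ is subadditive. Over a long tile $k$ blocks become one, which gains at least $L_n/2$.

Now add the passages of level $n+1$. Their terms $1/k$ contribute at most $3F_n/k$. By Theorem~\ref{thm:estimate}(a), their pieces outside the middle slabs contribute $o(F_n)$. The arrays over idle tiles contribute $O(I_n)$, by Lemma~\ref{lem:lens}(b).

Consider a line crossing an array over a heavy tile $Q$. Let $dG$ be the derivative across the middle slab, and let $A$ be the derivative of the shortcut at the point where the line exits. We have $D(A)\ge h-1$, and the direction most expanded by $A$ is $u+o(1)$. If the piece between the array and the exit has derivative $A'=\mathrm{Id}+o(1)$, the choice of $h$ gives
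\[D(AA'\,dG)\le D(A)+\log\big(|(dG)^{\mathsf T}u|+\delta_0\|dG\|\big)+o(1).\]
The remaining lines have flux $o(F_n)$, and they contribute $o(F_n)$ by subadditivity and uniform integrability. The squares of side $3r/4$ carry more than half of the flux of $Q$. By Lemma~\ref{lem:lens}(a), the total gain is at least $gH_n-o(F_n)$.
\end{proof}

Write $\Sigma_\nu=F_1+\dots+F_\nu$, and let $C_\ell$ denote finite constants that may depend on $\ell$ but not on $\nu$.

\begin{lemma}\label{lem:unready}
We have $U_1+\dots+U_\nu\le C_\ell+o(\Sigma_\nu)$.
\end{lemma}
\begin{proof}
The field $B-B_n$ is admissible. So almost every line of $B$ starting from an unready tile meets a block that is not ready before it reaches an entrance of generation $n$. Different starting points give different blocks. Hence $U_n$ is at most the flux of the blocks of generation $n$ that are not ready.

Such a block consists of a passage $e$ of some level $i\le n$, possibly followed by a shortcut that is $1$-regular in generation $i$. By (R2) and (R1), the block is ready as soon as
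\[C\chi(e)^4\Lambda^{-(n-i)/3}\le\Lambda^\gamma.\]
This fails for at most $C\ell^{-1}\log\chi(e)$ values of $n$; notice that it never fails unless $\log\chi(e)\ge c\ell$. Summing over the levels, we conclude by Theorem~\ref{thm:estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All sums below are over $1\le n\le\nu$. By Lemma~\ref{lem:discard}, we have $\Sigma_{\nu+1}\le3\Sigma_\nu$, and $\sum X_n$ and $\sum R_n$ are at most $C_\ell+o(\Sigma_\nu)$. By Lemmas~\ref{lem:unready} and~\ref{lem:idle}, the same bound holds for $\sum U_n$ and $\sum I_n$. Since $P_{\nu+1}\ge0$, Lemma~\ref{lem:potential} and \eqref{eq:partition} give
\[g\Sigma_\nu\le C_\ell+(3/k+o(1))\Sigma_\nu.\]
We have $3/k<g/2$. So for a large fixed $\ell$ the series $\sum F_n$ converges.

The length added in generation $n$ is at most $N^CF_n$. Hence the curves $M_n$ have bounded length. By Lemma~\ref{lem:tame}, $M$ is a tame Jordan curve of the given knot type and of finite length. The parametrizations converge uniformly with bounded lengths, so the Biot--Savart integrals converge, and $B=B_M$. By Proposition~\ref{prop:noclosed}, this field has no closed line.

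Outside $\bigcap Z_n$ the curve $M$ agrees locally with some $M_n$. The diameters of the components of $Z_n$ add up to at most $CF_n$, which tends to $0$. So $\bigcap Z_n$ has length zero.

Finally, take a small disk transverse to $B$ and consider the lines that start on it and never return. They do not overlap. Those that are bounded and defined for all positive times have flux zero, by \eqref{eq:flux}. Each of the others is unbounded, or tends to a zigzag part of $M$, or crosses an entrance of every high generation. These families have flux zero by the decay of $B$, by the Tube Lemma, and because $F_n\to0$, respectively. Using a countable family of small disks, we see that almost every line is recurrent.
\end{proof}

\end{document}
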